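\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\hh{\mathcal{H}}
\def\xx{\mathcal{X}}
\def\ww{\mathcal{W}}
\def\mm{\mathcal{M}}
\def\ff{\mathcal{F}}
\def\lieg{\mathfrak{g}}
\def\lieh{\mathfrak{h}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\Sp{\mathrm{Sp}}
\def\Hom{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Arakelov invariants, line integrals and closed formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give formulas for the Arakelov-Green function and the Faltings
delta-invariant of a Riemann surface in which nothing is integrated over the
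surface or its jacobian: only iterated line integrals of length at most three
occur. We prove that this is best possible. In every genus $g\geq2$, neither
invariant has a closed expression in theta functions, abelian integrals and
iterated integrals of length two.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve, the Arakelov-Green function $G$ and the delta-invariant
$\delta$ of \cite{ar}, \cite{fa} are given in closed form by theta functions.
The known explicit formulas in arbitrary genus contain an integral of real
dimension at least two. Bost \cite{bo} integrates over a translate of the theta
divisor, and de Jong \cite{dj} over the Riemann surface. Wilms \cite{wi} proved
that
\begin{equation}\label{wilms}
\delta(X)=-24\int_{\mathrm{Pic}_{g-1}(X)}\log\|\vartheta\|+2\varphi(X)-8g\log2\pi ,
\end{equation}
where the Haar measure has mass one and $\varphi$ is the invariant of Kawazumi
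\cite{ka} and Zhang \cite{zh}, itself an integral over $X\times X$. In genus two
there is also an infinite Fourier expansion, due to Pioline \cite{pi}. In this
note we replace all these integrals by line integrals, and we decide whether
closed formulas as in genus one exist.

Our starting point is the main result of \cite{dj}. Let $X$ be a compact
connected Riemann surface of genus $g>0$, let $\omega_1,\ldots,\omega_g$ be an
orthonormal basis of its holomorphic differentials, and put
$\mu=\frac{i}{2g}\sum\omega_j\wedge\overline\omega_j$. Let $\ww$ be the divisor
of Weierstrass points. For $P\notin\ww$, Theorems 1.1 and 1.3 and Proposition 2.5
of \cite{dj} say that
\begin{equation}\label{dejong}
\begin{aligned}
G(P,Q)^g&=S(X)^{1/g^2}\,\|\vartheta\|(gP-Q)\prod_{W\in\ww}\|\vartheta\|(gP-W)^{-1/g^3},\\
e^{\delta(X)/4}&=S(X)^{-(g-1)/g^2}\,\frac{|W_u(\omega)(P)|^2}{\|F_u\|(P)^{g+1}}
\prod_{W\in\ww}\|\vartheta\|(gP-W)^{(g-1)/g^3}.
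\end{aligned}
\end{equation}
Here $u$ is a local coordinate centred at $P$, the Wronskian $W_u(\omega)(P)$ is
the determinant of the first $g$ Taylor coefficients of the $\omega_j/du$, and
$\|F_u\|(P)=\lim_{x\to P}\|\vartheta\|(gP-x)/|u(x)|^g$. Everything in
(\ref{dejong}) is in closed form except for
\[ \log S(X)=-\int_X\log\|\vartheta\|(gP-Q)\,\mu(P). \]

Our first result evaluates this surface integral. Fix $P\notin\ww$ and $Q\neq P$.
Cut $X$ along loops $a_1,b_1,\ldots,a_g,b_g$ based at $Q$ into a $4g$-gon with $P$
in its interior and with positively oriented boundary
$a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}$. For $0\leq m\leq4g$ let
$\gamma_m$ be the path formed by the first $m$ sides. Let $\tau$ be the period
matrix and $w$ the vector of normalised abelian integrals from $Q$. Put
$z=(\im\tau)^{-1/2}w$, so that we may take $\omega_j=dz_j$. Let $e\in\cc^g$
represent the class of $gP-Q$ under Riemann's identification of
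$\mathrm{Pic}_{g-1}(X)$ with $\cc^g/(\zz^g+\tau\zz^g)$, and put
\begin{equation}\label{ell}
\ell=\log\frac{\vartheta(e-w)}{\vartheta(e)}+\frac{\pi}{2}\,{}^tw(\im\tau)^{-1}w
-2\pi i\,{}^t(\im e)(\im\tau)^{-1}w .
\end{equation}
We continue $z$ and $\ell$ along the boundary, starting from the value $0$, and
define
\[ A_m=\Big(\int_{\gamma_m}\omega_j\Big)_j,\qquad
B_m=\Big(\int_{\gamma_m}z_k\,\omega_j\Big)_{j,k},\qquad
C_m=\Big(\int_{\gamma_m}\ell\,\omega_j\Big)_j . \]
Write $\langle v,v'\rangle=\sum v_r\overline{v'_r}$ on $\cc^g$ and on $\cc^{g^2}$.
With $z(P)$ computed inside the polygon from its initial vertex, we set
\[ \Lambda=-2\pi g\,|z(P)|^2+\sum_{m=1}^{4g}\im\big(\langle A_{m-1},C_m\rangle
+\langle C_{m-1},A_m\rangle-\pi\langle B_{m-1},B_m\rangle\big). \]

\begin{theorem}\label{formula}
We have
\begin{align*}
\log G(P,Q)&=\frac{\Lambda}{4g^2},\\
\log S(X)&=\frac g4\,\Lambda-g^2\log\|\vartheta\|(gP-Q)
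+\frac1g\sum_{W\in\ww}\log\|\vartheta\|(gP-W),\\
\delta(X)&=-\frac{g-1}{g}\,\Lambda+4\log
\frac{|W_u(\omega)(P)|^2\,\|\vartheta\|(gP-Q)^{g-1}}{\|F_u\|(P)^{g+1}} .
\end{align*}
\end{theorem}

We shall see that $\ell$ is an iterated integral of length two of meromorphic
differentials. With that description of $\ell$, the first formula holds for
$P\in\ww$ as well. Thus $A_m$, $B_m$ and $C_m$ are iterated integrals of lengths
one, two and three.

One would like best to dispose of these line integrals too, and to have a formula
in theta values alone. Our second result says that no such formula exists, and
that even the length three cannot be lowered. In Definition \ref{classical} we
introduce a class of functions that we call \emph{classical}. It contains
\begin{itemize}
\item the algebraic functions, $\exp$ and $\log$;
\item the Riemann theta functions $\vartheta(z;\tau)$ of all dimensions, as
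functions of both $z$ and $\tau$;
\item the complete and incomplete abelian integrals of all three kinds, and the
iterated integrals of length two, on arbitrary algebraic families of curves, as
functions of all their parameters.
\end{itemize}
It is closed under the field operations, complex conjugation, differentiation,
composition and the passage to implicit functions. In genus one, $\log G$, $\log S$
and $\delta$ are classical.

\begin{theorem}\label{noformula}
Let $g\geq2$. The function $\log G(P,Q)$ is not classical on any non-empty open
subset of $\mm_{g,2}$. None of the functions $\log S(X)$, $\delta(X)$, $\varphi(X)$
and $\int_{\mathrm{Pic}_{g-1}(X)}\log\|\vartheta\|$ is classical on any non-empty
open subset of $\mm_g$. The same holds for their restrictions to the hyperelliptic
locus.
\end{theorem}

Open sets are meant in the complex topology, and we add a level structure to make
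the moduli spaces smooth varieties. The theorem concerns functions of the moduli.
It does not exclude closed expressions for individual curves.

Although they are not closed formulas, those of Theorem \ref{formula} can be
evaluated in time that is optimal up to logarithmic factors.

\begin{corollary}\label{time}
Let $X$ and the points $P\neq Q$ be defined over $\overline\qq\subset\cc$. Each of
the five quantities in Theorem \ref{noformula} can be computed to $N$ digits in
$O(N\log^4N)$ bit operations. The implied constant depends on $X$, $P$ and $Q$.
\end{corollary}

Theorem \ref{formula} and a companion formula for $\varphi$ are proved in Section
\ref{proofs}. Section \ref{closed} contains the proof of Theorem \ref{noformula},
in a more general form. We deduce Corollary \ref{time} in Section
\ref{application}, and in Section \ref{example} we check our formula against the
known one in genus one.

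Several ideas come from earlier work. Goncharov \cite{go} showed that integrals of
Green functions against harmonic forms are real periods of the fundamental group,
which leads one to expect some formula in iterated integrals. Baune, Broedel and
Moeckli \cite{bbm} compare the Green function with a single-valued polylogarithm
by showing that the difference is harmonic; the constant left open by such a
comparison is what concerns us here. Our proof of Theorem \ref{formula} is a
Riemann bilinear relation with unipotent coefficients. For related reductions of
surface integrals see \cite{abh}, \cite{bd}, \cite{co}. The use of derivations in
the proof of Theorem \ref{noformula} follows Ax \cite{ax} and Wilkie \cite{wk},
and Lemma \ref{derivation} is a variant of an argument of Bl\'azquez-Sanz, Casale,
Freitag and Nagloo \cite{bcfn}. The tensor that we attach to a separating Dehn
twist is its second Johnson invariant, computed by Morita \cite{mo}.

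\section{Proofs of the formulas}\label{proofs}

We use the following properties of $G$. It is symmetric, the function
$\log G(P,\cdot)^2-\log|u|^2$ is smooth at $P$, we have
$\partial\overline\partial\log G(P,\cdot)^2=2\pi i\mu$ away from $P$, and
$\int_X\log G(P,\cdot)\,\mu=0$.

In this section $P\neq Q$ are arbitrary and $X^\circ=X\setminus\{P\}$. A
\emph{regular} differential is an algebraic differential without poles on
$X^\circ$. As $X^\circ$ is affine, every class in $H^1(X^\circ,\cc)=H^1(X,\cc)$
contains one. Iterated integrals start at $Q$ and are read from left to right, so
that $\int\eta\psi=\int(\int\eta)\psi$. For a holomorphic differential $\psi$ we put
$\nu_\psi=\frac i2\psi\wedge\overline\psi$.

\begin{lemma}\label{potential}
Let $\psi$ be a holomorphic differential of norm one, let $z_\psi=\int\psi$, and let
$\eta$ be a regular differential with the same periods as $\overline\psi$. There is
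a regular differential $\xi$ such that
\[ \ell_\psi=\pi\int\eta\psi+\int\xi \]
has the following properties: every branch of $d\ell_\psi$ has a simple pole of
residue $1$ at $P$, and $U_\psi=2\re\ell_\psi-\pi|z_\psi|^2$ is single-valued on
$X^\circ$. Moreover
\begin{equation}\label{U}
U_\psi(x)=2\log G(P,x)-2\int_X\log G(x,\cdot)\,\nu_\psi+\mathrm{const},\qquad U_\psi(Q)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=\int\eta$, so that $y-\overline{z}_\psi$ is single-valued on $X^\circ$.
Integration around the polygon gives
\[ 2\pi i\operatorname{res}_P(y\psi)=\oint y\psi=\oint\overline z_\psi\,\psi
=\int_X\overline\psi\wedge\psi=2i . \]
Hence $\pi y\psi$ has residue $1$ at $P$. Its polar part does not depend on the
branch. By Riemann-Roch there is a regular differential $\xi_0$ which cancels the
terms of order at least two in this polar part.

Put $\ell_0=\int(\pi y\psi+\xi_0)$. The closed real form
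\[ d\big(2\re\ell_0-\pi|z_\psi|^2\big)=2\re\big(\pi(y-\overline z_\psi)\psi+\xi_0\big) \]
is single-valued on $X^\circ$. There is a unique holomorphic differential $\xi_1$
such that $2\re\xi_1$ has the opposite periods, and we take $\xi=\xi_0+\xi_1$.

Now $U_\psi-\log|u|^2$ is smooth at $P$, and
$\partial\overline\partial U_\psi=-\pi\psi\wedge\overline\psi=2\pi i\nu_\psi$ on
$X^\circ$. The right hand side of (\ref{U}) has the same two properties. The
difference is therefore harmonic on $X$, hence constant.
\end{proof}

For a second holomorphic differential $\psi'$ we put
\[ I(\psi,\psi')=\int_XU_\psi\,\nu_{\psi'} . \]
The next proposition identifies this integral with the area of a rectilinear
polygon in $\cc^3$, measured with the indefinite hermitian form
\[ h(v,v')=v_1\overline{v'_3}+v_3\overline{v'_1}-\pi v_2\overline{v'_2}. \]

\begin{proposition}\label{area}
Put $F_m=\int_{\gamma_m}(1,z_\psi,\ell_\psi)\,\psi'\in\cc^3$. Then
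\[ I(\psi,\psi')=\pi|z_{\psi'}(P)|^2-\frac12\sum_{m=1}^{4g}\im h(F_{m-1},F_m). \]
Also $F_{4g}=(0,0,-2\pi i\,z_{\psi'}(P))$.
\end{proposition}

\begin{proof}
Put $v=(1,z_\psi,\ell_\psi)$, so that $h(v,v)=U_\psi$. Since $U_\psi$ is
single-valued, any other branch of $v$ has the form
$(1,z_\psi+\lambda,\ell_\psi+\pi\overline\lambda z_\psi+\kappa)$ with constants
$\lambda,\kappa$ such that $2\re\kappa=\pi|\lambda|^2$. This branch is $\rho v$, where
\[ \rho(v_1,v_2,v_3)=(v_1,\;v_2+\lambda v_1,\;v_3+\pi\overline\lambda v_2+\kappa v_1). \]
The condition on $\kappa$ says precisely that $\rho$ preserves $h$.

Slit the polygon from its initial vertex to $P$. We get a polygon with $4g+2$ sides
$s_m$, which are still identified in pairs with opposite orientations. On it,
$F=\int v\psi'$ is single-valued. It is continuous up to $P$, since $\ell_\psi$ has
only a logarithmic singularity. Its values at the successive vertices are
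$F_0=0,F_1,\ldots,F_{4g}$, then $F_{4g+1}=F(P)$ and $F_{4g+2}=0$. We have
$d\,h(F,dF)=U_\psi\,\psi'\wedge\overline{\psi'}$, and a circle of radius $\epsilon$
about $P$ contributes $O(\epsilon|\log\epsilon|)$ to Stokes' formula. Hence
\[ I(\psi,\psi')=\frac i2\sum_{m=1}^{4g+2}\int_{s_m}h(F,dF). \]

Put $M_m=\frac12(F_{m-1}+F_m)$. If $s_m$ and $s_n$ are identified, the values of $F$
on $s_n$ arise from those on $s_m$ by an affine map whose linear part $\rho$
preserves $h$. This map takes endpoints to endpoints, hence $M_m$ to $M_n$. So the
integrals of $h(F-M_m,dF)$ over $s_m$ and of $h(F-M_n,dF)$ over $s_n$ cancel. What
remains is
\[ I(\psi,\psi')=\frac i2\sum_{m=1}^{4g+2}h(M_m,F_m-F_{m-1})
=-\frac12\sum_{m=1}^{4g+2}\im h(F_{m-1},F_m), \]
because the terms $h(F_m,F_m)$ telescope.

The first two coordinates of $F_{4g}$ vanish by Cauchy's theorem. The third is
$-\oint z_{\psi'}\,d\ell_\psi=-2\pi i\,z_{\psi'}(P)$, by partial integration. Thus
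$h(F_{4g},F_{4g+1})=-2\pi i|z_{\psi'}(P)|^2$, while $h(F_{4g+1},F_{4g+2})=0$. This
gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Since $\sum_k\nu_{\omega_k}=g\mu$, equation (\ref{U}) gives
\begin{equation}\label{sumU}
\sum_kU_{\omega_k}(x)=2g\log G(P,x)-2g\log G(P,Q).
\end{equation}
Integrating against $g\mu$ we obtain
\begin{equation}\label{GI}
\sum_{j,k}I(\omega_k,\omega_j)=-2g^2\log G(P,Q).
\end{equation}
By Proposition \ref{area} the left hand side is $-\Lambda/2$, if $\Lambda$ is formed
with $\sum_k\ell_{\omega_k}$ in the place of $\ell$.

For $P\notin\ww$ these two functions agree. Indeed, we have
$2\,{}^t(\im w)(\im\tau)^{-1}\im w=|z|^2-\re({}^tw(\im\tau)^{-1}w)$, and
\[ \|\vartheta\|(gP-x)=(\det\im\tau)^{1/4}
e^{-\pi\,{}^t\im(e-w)(\im\tau)^{-1}\im(e-w)}|\vartheta(e-w)| \]
with $w=w(x)$. It follows from (\ref{ell}) that
\[ 2\re\ell-\pi|z|^2=2\log\|\vartheta\|(gP-x)-2\log\|\vartheta\|(gP-Q). \]
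By (\ref{dejong}) this equals (\ref{sumU}). So $\ell$ and $\sum_k\ell_{\omega_k}$ are
holomorphic with the same real part, and both vanish at $Q$. This proves the first
formula. The other two follow by substituting it in (\ref{dejong}); in the formula
for $\delta$ the products over $\ww$ cancel.
\end{proof}

The same method applies to the Kawazumi-Zhang invariant. With
$\nu_{jk}=\frac i2\omega_j\wedge\overline\omega_k$ it is given by
\[ \varphi(X)=-2\sum_{j,k}\int_{X\times X}\log G(x,y)\,\nu_{jk}(x)\,\nu_{kj}(y), \]
as one sees by expanding the definition in \cite{wi}, Section 2.2. Let $\psi$ and
$\psi'$ run through the $g^2$ differentials $\omega_j$, $(\omega_j+\omega_k)/\sqrt2$,
$(\omega_j+i\omega_k)/\sqrt2$, where $j<k$. The tensors $\psi\otimes\overline\psi$
form a basis of the hermitian tensors. Hence there are rational numbers
$r_{\psi\psi'}$, depending only on the indices, such that
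\begin{equation}\label{r}
\sum_{\psi,\psi'}r_{\psi\psi'}\,(\psi\otimes\overline\psi)\otimes(\psi'\otimes\overline{\psi'})
=\sum_{j,k}(\omega_j\otimes\overline\omega_k)\otimes(\omega_k\otimes\overline\omega_j).
\end{equation}

\begin{proposition}\label{phi}
We have $\varphi(X)=\sum r_{\psi\psi'}I(\psi,\psi')+2g\log G(P,Q)$.
\end{proposition}

\begin{proof}
Put $U_{jk}(x)=2\delta_{jk}\log G(P,x)-2\int_X\log G(x,\cdot)\nu_{jk}+c_{jk}$, with
$c_{jk}$ chosen such that $U_{jk}(Q)=0$. By (\ref{U}), (\ref{r}) and linearity, the
sum in the statement equals $\sum_{j,k}\int_XU_{jk}\nu_{kj}$. The three terms of
$U_{jk}$ contribute $0$, $\varphi(X)$ and $\sum_jc_{jj}=-2g\log G(P,Q)$ respectively.
\end{proof}

\section{Proof that there is no closed formula}\label{closed}

We begin by defining the classical functions. Varieties are complex, smooth,
connected and quasi-projective. A \emph{system} on a variety $Z$ is an integrable
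equation $d\Pi=\Gamma\Pi$, where $\Gamma$ is a square matrix of regular $1$-forms and
$\Pi$ is an invertible local solution. Its \emph{monodromy algebra} is the Lie
algebra of the Zariski closure of its monodromy group. This is a $\pi_1(Z)$-module
under conjugation.

We call a system \emph{small} if there is an abelian scheme over $Z$, with first
cohomology $\hh$, such that every composition factor of the monodromy algebra occurs
in $\hh^{\otimes r}$ for some $0\leq r\leq3$. Direct sums and pullbacks of small
systems are small. A \emph{period function} is a polynomial in the entries of a
solution $\Pi$ of a small system, with regular functions on $Z$ as coefficients.

\begin{definition}\label{classical}
A holomorphic function $f(t_1,\ldots,t_d)$ is \emph{classical} if locally it has the
form $f=\Phi\circ\zeta$, where $\Phi,\Phi_1,\ldots,\Phi_n$ are period functions on a
variety $Z$, the functions $\Phi_1,\ldots,\Phi_n$ are local analytic coordinates on
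$Z$, and $\zeta(t)$ is the point with coordinates $(t_1,\ldots,t_d,0,\ldots,0)$.

A real-analytic function on an open subset of a variety is classical if, in local
algebraic coordinates $t$, it has the form $f(t,\overline t)$ with $f$ classical.
\end{definition}

We must check that this class has the properties listed in the Introduction.

\begin{lemma}\label{closure}
Rational functions are classical. The classical functions are closed under
composition, solution of non-singular systems of equations, differentiation and
complex conjugation.
\end{lemma}

\begin{proof}
The first statement is clear. Finitely many classical functions $f_j(t)$ can be
presented on one variety $Z$: take the product of their varieties, and put the
differences of the various copies of each $t_i$ among the coordinates that are set
to zero. If $f'(s)$ is presented on $Z'$, then $f'(f_1,\ldots,f_m)$ is presented on
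$Z\times Z'$, with the $s_j-f_j$ among the coordinates set to zero. To solve
$f_1=\cdots=f_m=0$ for $m$ of the variables, replace the corresponding coordinates by
the period functions that present the $f_j$. A partial derivative of
$\Phi\circ\zeta$ is a quotient of two jacobian determinants, and these are period
functions because $d\Pi=\Gamma\Pi$. For conjugation, pass to the conjugate variety and
system.
\end{proof}

We recall how iterated integrals vary in families; see \cite{ha}, \cite{na}. Let
$\mathcal U\to Z$ be the complement of a non-empty finite set of disjoint sections in
a smooth projective family of curves, and let $s_0,s_1$ be sections of $\mathcal U$.
Zariski locally on $Z$, choose relative algebraic differentials $\alpha_a$ on
$\mathcal U$ that form a basis of the de Rham cohomology. Any other such differential
is a combination of the $\alpha_a$ plus an exact one, and exact entries of an
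iterated integral are removed by partial integration. So an iterated integral of
length $\leq n$ from $s_0$ to $s_1$ is a linear combination of the integrals of the
words of length $\leq n$ in the $\alpha_a$. The coefficients are regular on $Z$ and
independent of the path. The same holds for its derivatives with respect to the
parameters.

Let $J$ be the augmentation ideal in the complex group ring of the fundamental group
of a fibre, and let $\mathcal P$ be the vector space on the homotopy classes of paths
from $s_0$ to $s_1$. By Chen's theorem, the words of length $\leq n$ give a basis of
the dual of $\mathcal P/J^{n+1}\mathcal P$. Their integrals over a flat basis of this
space therefore form an invertible matrix $\Pi_n$. It solves a system whose monodromy
is the natural action on $\mathcal P/J^{n+1}\mathcal P$. As the fundamental group is
free, we have $J^n/J^{n+1}=H_1^{\otimes n}$, where $H_1$ is the homology of the fibre.
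On $J^n$ the integral of a word of length $n$ is given by the product of the periods
of its letters, and the integrals of shorter words vanish.

\begin{lemma}\label{examples}
Algebraic functions, $\exp$, $\log$, iterated integrals of length at most two in
families as above, and the Riemann theta functions are classical.
\end{lemma}

\begin{proof}
The monodromy of $\Pi_2$ lies in the semidirect product of $1+J/J^3$ and the
automorphism group of the group ring modulo $J^3$. The Lie algebra of this group has
a stable filtration with quotients $H_1$, $H_1^{\otimes2}$, $\Hom(H_1,H_1)$ and
$\Hom(H_1,H_1^{\otimes2})$. The composition factors of $H_1$ are trivial or occur in
the cohomology of the jacobian. So $\Pi_2$ solves a small system. This deals with
iterated integrals and in particular with $\log$. Algebraic functions and $\exp$ are
then implicit functions.

Now fix a point $(z_0,\tau_0)$ and a theta constant $\vartheta_\epsilon(0;\tau)$ that
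does not vanish at $\tau_0$. Over the corresponding open part of the moduli space of
level $(4,8)$, the quotient $\vartheta(z;\tau)/\vartheta_\epsilon(0;\tau)$ is an
algebraic section of a symmetric rigidified line bundle $L$ on the universal abelian
scheme. The complement $Z$ of the zero section in $L^{-1}$ is uniformised by
coordinates $(\tau,z,s)$, in which $e^s\vartheta(z;\tau)/\vartheta_\epsilon(0;\tau)$
is a regular function on $Z$.

Since $L^{\otimes2}$ is the restriction of the Poincar\'e bundle to the diagonal, $Z$
carries a family of $1$-motives with lattice and torus of rank one. Up to constant
factors, $\tau,z,s$ are coordinates of their Hodge filtration in a flat basis; see
\cite{be}, Section 4. The de Rham realisation, its Hodge filtration and its
Gauss-Manin connection are algebraic \cite{ab}. The monodromy lies in an extension of
the symplectic group by a Heisenberg group, so this system is small. Thus $\tau,z,s$
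are classical functions on $Z$. By inversion,
$\vartheta(z;\tau)/\vartheta_\epsilon(0;\tau)$ is a classical function of $(z,\tau)$.
Finally $\vartheta_\epsilon(0;\tau)^2$ is a modular form of weight one. It is
therefore a regular function times the determinant of the $a$-periods of an algebraic
basis of invariant differentials, and so it is classical too.
\end{proof}

We shall prove the following form of Theorem \ref{noformula}.

\begin{theorem}\label{general}
Let $\xx\to M$ be a smooth projective family of curves of genus $g\geq2$ over a
variety. Suppose that its monodromy group in the mapping class group has Zariski dense
image in $\Sp_{2g}(\cc)$, and contains a non-zero power of the Dehn twist about a
curve that separates the fibre into two parts of positive genus. Let $V$ be the
complement of the diagonal in $\xx\times_M\xx$, and let $c_1,c_2$ be real numbers with
$(2g-2)c_1\neq(2g+1)c_2$. Then none of the functions
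\[ \log G(P,Q),\qquad\log S(X),\qquad c_1\delta(X)+c_2\varphi(X) \]
is classical on a non-empty open subset of $V$.
\end{theorem}

The idea is to turn the Dehn twist into a derivation that kills a given classical
function but moves the iterated integrals of length three. The derivation is supplied
by the next lemma. Let $\ff$ be the field of germs of meromorphic functions of
$t_1,\ldots,t_d$ at a point, and put $\partial_i=\partial/\partial t_i$. If the
function field of a variety $Y$ is a subfield of $\ff$, the inclusion defines a
holomorphic map $\sigma$ to $Y$ near a general value of $t$.

\begin{lemma}\label{derivation}
Suppose that $K=\cc(Y)\subset\ff$ contains the $t_i$ and is stable under the
$\partial_i$. Let $d\Pi=\Gamma\Pi$ be a system on $Y$ such that $R=\Pi\circ\sigma$ has
entries in $K$, and let $\lieg$ be its monodromy algebra. Then for every
$v\in[\lieg,\lieg]$ there is a $\cc$-linear derivation $D$ of $K$ with
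\[ Dt_1=\cdots=Dt_d=0,\qquad DR=\Gamma(D)R+Rv . \]
\end{lemma}

\begin{proof}
Shrinking $Y$ does not change the monodromy group, so we may view $R$ as an invertible
matrix of regular functions on $Y$. Put $\Theta=R^{-1}dR-R^{-1}\Gamma R$. The
multivalued matrix $\Psi=\Pi^{-1}R$ satisfies $d\Psi=\Psi\Theta$. Hence
$d\Theta+\Theta\wedge\Theta=0$, that is,
\begin{equation}\label{MC}
\Theta([D,D'])=D\Theta(D')-D'\Theta(D)+[\Theta(D),\Theta(D')]
\end{equation}
for all derivations $D,D'$ of $K$. Also $\Theta(\partial_i)=0$, because
$R=\Pi\circ\sigma$.

By (\ref{MC}), the $K$-vector space of all values $\Theta(D)$ is stable under the
$\partial_i$. Its reduced echelon basis is then killed by the $\partial_i$, so the
space is $\lieh\otimes K$ for a complex vector space $\lieh$ of constant matrices.
Applying (\ref{MC}) to derivations with constant values shows that $\lieh$ is a Lie
algebra.

Let $\mathbf H$ be the smallest algebraic group whose Lie algebra $\lieh'$ contains
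$\lieh$. Since $\Psi=1$ on the image of $\sigma$ and $\Theta$ has values in $\lieh'$,
all branches of $\Psi$ have values in $\mathbf H$. Continuation along a loop replaces
$\Pi$ by $\Pi\rho$ and $\Psi$ by $\rho^{-1}\Psi$. So the monodromy lies in $\mathbf H$,
and $\lieg\subset\lieh'$. By a theorem of Chevalley (\cite{bor}, Corollary 7.9) we have
$[\lieh',\lieh']=[\lieh,\lieh]$. Hence $v\in\lieh$, say $v=\Theta(D')$. Now take
$D=D'-\sum_i(D't_i)\partial_i$.
\end{proof}

We return to the situation of Theorem \ref{general}. Fix a general point of a given
open subset of $V$, and write $H=H_1(X,\cc)$ for the fibre there. An irreducible
representation of $\Sp(H)$ is labelled by a partition, whose size we call its
\emph{level}. Let $d_s\in\Sp(H)$ act by $s$ on a lagrangian subspace and by $s^{-1}$ on
a complementary one. On an irreducible representation of level $l$, the extreme weights
of $d_s$ are $s^l$ and $s^{-l}$.

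\begin{lemma}\label{hodge}
Let $Y\to V$ be a dominant morphism of varieties and let $W\subset H^{\otimes4}$ be an
irreducible $\Sp(H)$-module of level $4$. Then $W$ is an irreducible $\pi_1(Y)$-module
with infinite image. It is not a composition factor of the monodromy algebra of any
small system on $Y$.
\end{lemma}

\begin{proof}
The image of $\pi_1(Y)$ has finite index in $\pi_1(V)$, so it is Zariski dense in
$\Sp(H)$. This gives the first statement.

Suppose that $W$ occurs in $\hh^{\otimes r}$, where $r\leq3$ and $\hh$ comes from an
abelian scheme. This local system is semisimple (\cite{de}, 4.2.6), so there is a flat
map $H^{\otimes4}\to\hh^{\otimes r}$ which is non-zero on $W$. By the theorem of the
fixed part (\cite{de}, 4.1.2), its Hodge components are flat. One of them is non-zero
on $W$, hence injective on $W$, and it shifts all Hodge types by the same amount. The
Hodge decomposition of $H$ is a decomposition into two lagrangians. So $W$ contains
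non-zero vectors of types $(p,q)$ and $(p+4,q-4)$ for some $p,q$. There is no such pair
in $\hh^{\otimes r}$, a contradiction.
\end{proof}

Next we isolate the terms of length three in our formulas. After shrinking $V$, choose
relative regular differentials $\alpha_1,\ldots,\alpha_{2g}$ on the family of the curves
$X^\circ$ that form a basis of the cohomology, the first $g$ of them holomorphic. Let
$\Pi_3$ be the matrix above, for loops based at $Q$. We view real-analytic germs on $V$
as holomorphic germs on $V\times\overline V$, where $\overline V$ is the conjugate
variety. From now on $t_1,\ldots,t_d$ are local algebraic coordinates on
$V\times\overline V$.

Let $E\subset\ff$ be the relative algebraic closure of the field generated by
$\cc(V\times\overline V)$, the integrals over loops of the words of length $\leq2$, and
their conjugates. We identify the $E$-span of the $\alpha_a$ with the corresponding space
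of cohomology classes, and define on it the $4$-linear form
\[ \mathbf p(\beta_1\otimes\beta_2\otimes\beta_3\otimes\beta_4)=\sum_{i=1}^g
\Big(\int_{a_i}\beta_1\beta_2\beta_3\int_{b_i}\beta_4-\int_{b_i}\beta_1\beta_2\beta_3\int_{a_i}\beta_4\Big). \]
Let the $\omega_j$ be obtained from $\alpha_1,\ldots,\alpha_g$ by the Gram-Schmidt
process. By Riemann's bilinear relations, the classes of $\omega_j$ and
$\overline\omega_j$ lie in this $E$-span. Put
\[ \Xi=\sum_{j,k}\overline\omega_k\otimes\omega_k\otimes\omega_j\otimes\overline\omega_j,\qquad
\Xi'=\sum_{j,k}\overline\omega_k\otimes\omega_j\otimes\omega_k\otimes\overline\omega_j . \]

\begin{lemma}\label{top}
Modulo $E$ we have $\Lambda\equiv2\pi\im\mathbf p(\Xi)$ and
$\varphi\equiv-\pi\im\mathbf p(\Xi'-\frac1g\Xi)$.
\end{lemma}

\begin{proof}
Let $\psi,\psi'$ be constant linear combinations of the $\omega_j$, of norm one. In Lemma
\ref{potential} we take $\eta$ in the $E$-span of the $\alpha_a$. The polar part that
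$\xi_0$ has to cancel has coefficients in $E$. So we can take for $\xi_0$ an $E$-linear
combination of relative regular differentials. The periods that determine $\xi_1$ involve
only integrals of length $\leq2$, so $\xi_1$ has coefficients in $E$ too.

Hence the first two coordinates of $F_m$ lie in $E$, and the third is congruent to
$\pi\int_{\gamma_m}\eta\psi\psi'$. By the rule for composing paths, the latter is
additive in the loop modulo $E$. In particular $z_{\psi'}(P)\in E$, by the formula for
$F_{4g}$. The vertices of the $i$-th handle have homology classes $0,a_i,a_i+b_i,b_i,0$.
Modulo $E$, this handle therefore contributes
\[ 2\pi\im\Big(\int_{a_i}\eta\psi\psi'\int_{b_i}\overline{\psi'}
-\int_{b_i}\eta\psi\psi'\int_{a_i}\overline{\psi'}\Big) \]
to $\sum\im h(F_{m-1},F_m)$. By Proposition \ref{area} we get
$I(\psi,\psi')\equiv-\pi\im\mathbf p(\overline\psi\otimes\psi\otimes\psi'\otimes\overline{\psi'})$.
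Now apply (\ref{GI}), (\ref{r}) and Proposition \ref{phi}.
\end{proof}

We regard $v\in\Hom(H,H^{\otimes3})=\Hom(J/J^2,J^3/J^4)$ as an endomorphism of the group
ring modulo $J^4$ that kills $1$ and $J^2$. We also identify $v$ with the tensor
\begin{equation}\label{tensor}
\sum_i\big(v(a_i)\otimes b_i-v(b_i)\otimes a_i\big)\in H^{\otimes4}.
\end{equation}
Under this identification, conjugation by the monodromy becomes the natural action of
$\Sp(H)$.

By Birman's exact sequence, the monodromy group of $V$ is the full inverse image of that
of $M$ in the mapping class group of $(X,P,Q)$. So it contains a non-zero power of the
twist $\mathsf T$ about the boundary of a subsurface of genus $g'$, with $0<g'<g$, that
contains neither $P$ nor $Q$. Choose the loops such that $\mathsf T$ conjugates $a_i,b_i$
by $\prod_{j\leq g'}[a_j,b_j]$ for $i\leq g'$ and fixes the others. Put
$\Omega=\sum_{i\leq g'}(a_i\otimes b_i-b_i\otimes a_i)$. Then $\mathsf N=\mathsf T-1$ lies
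in $\Hom(H,H^{\otimes3})$. It sends each of the first $2g'$ generators $\gamma$ to
$\Omega\otimes\gamma-\gamma\otimes\Omega$ and kills the others. Its pairing with cohomology
classes is thus
\begin{equation}\label{twist}
\mathsf N(\beta_1\otimes\beta_2\otimes\beta_3\otimes\beta_4)
=\Omega(\beta_1,\beta_2)\Omega(\beta_3,\beta_4)-\Omega(\beta_1,\beta_4)\Omega(\beta_2,\beta_3).
\end{equation}
Let $\mathsf N_4$ be the component of $\mathsf N$ in the sum of the isotypic parts of level
$4$ of $H^{\otimes4}$. Let $\mathfrak z$ be the $\Sp(H)$-module generated by $\mathsf N_4$.
It is contained in the module generated by $\mathsf N$.

\begin{proof}[Proof of Theorem \ref{general}]
By Lemmas \ref{closure} and \ref{examples}, the terms other than $\Lambda$ on the right in
Theorem \ref{formula} are classical near a general point of $V$. So it suffices to show
that
\[ f=-c_1\frac{g-1}{g}\Lambda+c_2\varphi \]
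is not classical; the case $c_2=0$ then covers $\log G$ and $\log S$. By Lemma \ref{top},
\begin{equation}\label{f}
f\equiv-\pi\im\mathbf p(\Xi_c)\bmod E,\qquad\text{where}\quad
\Xi_c=\frac{(2g-2)c_1-c_2}{g}\,\Xi+c_2\,\Xi' .
\end{equation}
Suppose that $f=\Phi\circ\zeta$ as in Definition \ref{classical}. We may assume that $Z$
is affine with \'etale coordinates $x_1,\ldots,x_n$, and that $\Phi,\Phi_1,\ldots,\Phi_n$
all come from one solution $\Pi$ of a small system $d\Pi=\Gamma\Pi$.

\emph{Step 1: a differential field.} Let $K\subset\ff$ be generated by
$\cc(V\times\overline V)$, the pullbacks by $\zeta$ of the regular functions on $Z$, and the
entries of $\Pi\circ\zeta$, $\Pi_3$ and $\overline\Pi_3$. If $D:K\to\ff$ is a $\cc$-linear
derivation with $D(\Pi\circ\zeta)=\Gamma(D)(\Pi\circ\zeta)$, then the chain rule
\begin{equation}\label{chain}
D(\Phi'\circ\zeta)=\sum_j\Big(\frac{\partial\Phi'}{\partial x_j}\circ\zeta\Big)D(x_j\circ\zeta)
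\end{equation}
holds for every period function $\Phi'$ formed from $\Pi$. The matrix
$(\partial\Phi_i/\partial x_j)\circ\zeta$ is invertible over $K$, and each $\Phi_i\circ\zeta$
is $t_i$ or $0$. Taking $D=\partial_i$ we find $\partial_i(x_j\circ\zeta)\in K$, so $K$ is
stable under the $\partial_i$. In the same way, (\ref{chain}) shows that any such $D$ which
kills all $t_i$ kills the $x_j\circ\zeta$, and hence kills $f$.

\emph{Step 2: the monodromy algebra.} Choose a variety $Y$ with function field $K$ that has
the evident morphisms to $Z$ and to $V\times\overline V$. The second one is dominant. Let
$\lieg_0$, $\lieg'$ and $\lieg\subset\lieg_0\oplus\lieg'$ be the monodromy algebras on $Y$ of
$\Pi$, of $\Pi_3\oplus\overline\Pi_3$ and of their direct sum. The projection
$\lieg\to\lieg'$ is onto.

The image of $\pi_1(Y)$ in $\pi_1(V)\times\pi_1(\overline V)$ has finite index. So for some
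$m\neq0$ the pair $(\mathsf T^m,1)=(1+m\mathsf N,1)$ is a monodromy of
$\Pi_3\oplus\overline\Pi_3$ on $Y$. Hence $(\mathsf N,0)\in\lieg'$. By Zariski density in
$\Sp(H)$ we get $\mathfrak z\oplus0\subset\lieg'$.

Let $\mathfrak k$ consist of the elements of $[\lieg,\lieg]$ whose component in $\lieg_0$
vanishes. We view it also as a submodule of $\lieg'$. Then $\lieg'/\mathfrak k$ is a quotient
of $\lieg/\mathfrak k$, and $\lieg/\mathfrak k$ embeds in
$(\lieg/[\lieg,\lieg])\oplus\lieg_0$. On the first summand $\pi_1(Y)$ acts through a finite
group, and the second belongs to a small system. By Lemma \ref{hodge}, no irreducible summand
of $\mathfrak z$ occurs in $\lieg'/\mathfrak k$. Therefore
$\mathfrak z\oplus0\subset\mathfrak k$. In other words, $(0,v,0)\in[\lieg,\lieg]$ for all
$v\in\mathfrak z$.

\emph{Step 3: the derivation.} For $v\in\mathfrak z$, Lemma \ref{derivation} now gives a
derivation $D$ of $K$ that kills the $t_i$, hence $\cc(V\times\overline V)$, and satisfies
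\[ D(\Pi\circ\zeta)=\Gamma(D)(\Pi\circ\zeta),\qquad D\Pi_3=\Pi_3v,\qquad D\overline\Pi_3=0 . \]
By Step 1 we have $Df=0$. Extend $D$ to the algebraic closure of $K$ in $\ff$. As $v$ has
values in $J^3$, the derivation kills the integrals of length $\leq2$, and hence all of $E$.
It sends $\int_\gamma\beta_1\beta_2\beta_3$ to the pairing of $v(\gamma)$ with
$\beta_1\otimes\beta_2\otimes\beta_3$. By (\ref{tensor}) we get
$D\,\mathbf p(\Xi_c)=v(\Xi_c)$, whereas $D$ kills the conjugate of $\mathbf p(\Xi_c)$. So
(\ref{f}) yields $v(\Xi_c)=0$ for all $v\in\mathfrak z$. Evaluating at our base point, we
find
\begin{equation}\label{vanish}
\mathsf N_4(\rho\,\Xi_c)=0\qquad\text{for all }\rho\in\Sp(H).
\end{equation}

\emph{Step 4: the contradiction.} Let $a_i^*,b_i^*$ be the basis of the cohomology dual to
$a_i,b_i$. The classes $e_1=a_1^*+a_g^*$ and $e_2=b_1^*-b_g^*$ have cup product zero, and
$\Omega(e_1,e_2)=1$. Extend them to a real symplectic basis
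$e_1,\ldots,e_g,e'_1,\ldots,e'_g$. Then $q=\sum_{j,k}\Omega(e_j,e_k)^2$ is positive. Since
$\int_X\omega_j\wedge\overline\omega_k=-2i\delta_{jk}$, the rule
\[ \rho_s\omega_k=se_k+is^{-1}e'_k,\qquad\rho_s\overline\omega_k=se_k-is^{-1}e'_k \]
defines elements of $\Sp(H)$, and they have the form $\rho_s=d_s\rho_1$. By (\ref{twist}),
the coefficient of $s^4$ in $\mathsf N(\rho_s\Xi)$ is $-q$, and in $\mathsf N(\rho_s\Xi')$ it
is $2q$. In $\mathsf N(\rho_s\Xi_c)$ it is therefore
\[ \frac qg\big((2g+1)c_2-(2g-2)c_1\big)\neq0 . \]
But $\mathsf N-\mathsf N_4$ lies in a sum of representations of level less than $4$, and so
contributes nothing to this coefficient. This contradicts (\ref{vanish}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{noformula}]
The monodromy group of the universal curve with level structure has finite index in the
mapping class group, so Theorem \ref{general} applies to it. It also applies to the family
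$y^2=\prod_{i=1}^{2g+1}(x-\lambda_i)$, which dominates the hyperelliptic locus. Indeed, the
monodromy of this family has finite index in $\Sp_{2g}(\zz)$ by \cite{ac}. Moreover the square
of the full twist on three branch points lifts to the Dehn twist about the boundary of a
subsurface of genus one.

Classical functions stay classical under pullback to $V$. It remains to take
$(c_1,c_2)=(1,0)$, $(0,1)$ and, in view of (\ref{wilms}), $(-1,2)$.
\end{proof}

The condition on $c_1,c_2$ cannot be dropped. Combining (\ref{wilms}) with the hyperelliptic
formula in \cite{wi}, Section 1.2, one finds that on the hyperelliptic locus
$(2g+1)\delta+(2g-2)\varphi$ is, up to constants, the logarithm of the Petersson norm of a
product of theta constants. So on that locus the classical combinations $c_1\delta+c_2\varphi$
are exactly those that Theorem \ref{general} leaves out.

\section{Applications to computation}\label{application}

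We use two results on fast evaluation. The first is due to van der Hoeven \cite{vdh},
following D.\,V. and G.\,V. Chudnovsky. Consider a solution of a linear differential equation
over $\overline\qq(x)$, or equivalently of a first order system, with algebraic initial values
at an ordinary algebraic point. Its continuation along a fixed polygonal path that has
algebraic vertices and avoids the singularities can be computed to $N$ digits in time
$O(N\log^3N\log\log N)$. The second is due to Elkies and Kieffer \cite{ek}. In fixed dimension,
Riemann theta functions and their derivatives of fixed order can be evaluated to $N$ digits at
a given point in time $O(N\log^2N)$.

\begin{proof}[Proof of Corollary \ref{time}]
Choose the $\alpha_a$ over $\overline\qq$, and construct $\omega_j,\eta,\xi_0,\xi_1$ as in the
proof of Lemma \ref{top}. By Proposition \ref{area}, each $I(\psi,\psi')$ that we need results
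from a fixed finite sequence of field operations, square roots and conjugations. The inputs are
$\pi$, some algebraic numbers, and the integrals over the $a_i,b_i$ of the words of length
$\leq3$ in the $\alpha_a$.

Choose $x\in\overline\qq(X)$ with $x(Q)=0$ and $x(P)\neq0$, unramified over $0$. The functions
on $X$ that are regular over $0$ form a free module over the local ring at $0$, and this module
is stable under $d/dx$. Multiply the elements of a basis containing $1$ by the iterated
integrals of length $\leq3$ from $Q$. The products satisfy a first order linear system over
$\overline\qq(x)$ for which $0$ is an ordinary point, and their initial values are algebraic.
After a homotopy, our loops project to paths of the required kind. So \cite{vdh} applies, and
(\ref{GI}) and Proposition \ref{phi} give $\log G(P,Q)$ and $\varphi(X)$ in the stated time.

For $S(X)$ and $\delta(X)$, take an algebraic point $P\notin\ww$ and an algebraic local
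coordinate $u$. The remaining terms in Theorem \ref{formula} involve theta functions and their
derivatives of order $\leq g$. The arguments are obtained from periods and from abelian
integrals between algebraic points. These are computed in the same way, and then \cite{ek}
applies. The integral over $\mathrm{Pic}_{g-1}(X)$ follows from (\ref{wilms}).
\end{proof}

In particular this covers the archimedean terms in the Noether formula \cite{fa} and in Zhang's
formula \cite{zh} for the height of the Gross-Schoen cycle. We have not implemented the
algorithm, and we make no claim on how its cost depends on the curve.

\section{An example}\label{example}

As a check on the constants we compute $\Lambda$ for $X=\cc/(\zz+iy\zz)$ with $y>0$. Take $Q=0$,
and let $P$ be the point $p=p_1+ip_2$ inside the rectangle with vertices $w_m=0,1,1+iy,iy,0$.
Then $z=w/\sqrt y$ and $B_m=w_m^2/(2y)$, so that
\[ -2\pi|z(P)|^2=-\frac{2\pi|p|^2}{y},\qquad
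-\pi\sum_m\im\langle B_{m-1},B_m\rangle=\frac{\pi(1+y^2)}{2y}. \]
Let $\Sigma$ be the sum of the mean values of $\re\ell$ on the four sides. We write each $C_m$
as a sum of integrals over sides and use $C_4=-2\pi ip/\sqrt y$. This gives
\[ \sum_m\im\big(\langle A_{m-1},C_m\rangle+\langle C_{m-1},A_m\rangle\big)
=-\Sigma+\frac{2\pi}{y}(p_1+yp_2). \]

Put $L=\log|\vartheta_1(p;iy)/\eta(iy)|-\pi p_2^2/y$, with $\vartheta_1$ the odd Jacobi theta
function and $\eta$ the Dedekind eta-function, and put $\beta(s)=s^2-s+\frac16$. By the product
expansion of $\vartheta_1$, the mean of $\re\ell-\frac\pi2|z|^2$ on a horizontal side is
$-L-\pi y\beta(p_2/y)$. By the transformation $\tau\mapsto-1/\tau$, its mean on a vertical side
is $-L-\frac\pi y\beta(p_1)$. The four means of $\frac\pi2|z|^2$ add up to $5\pi(1+y^2)/(6y)$.
Hence
\[ \Sigma=-4L-\frac{2\pi|p|^2}{y}+\frac{2\pi}{y}(p_1+yp_2)+\frac{\pi(1+y^2)}{2y}. \]
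Adding the three contributions we find $\Lambda=4L$. Theorem \ref{formula} thus returns
$\log G(P,Q)=L$, in agreement with \cite{fa}, Section 7.

\end{document}
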